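\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath, amssymb}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\T}{\mathcal{T}}
\newcommand{\RS}{\mathcal{RS}}
\newcommand{\emp}{\textsf{emp}}
\newcommand{\nde}{\textsf{nde}}
\newcommand{\gae}{\textsf{gae}}

\title{Arnold--Hoffman Polynomials from the Product Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eu and Fu refined Arnold's double triangle for the Springer numbers to an
array of polynomials. By means of bijections on increasing trees, they
showed that its row sums yield the derivative polynomials of $\tan x$ and
$\sec x$. We write every entry of the array as an iterated derivative. The
recurrence then becomes the product rule and the row sums telescope, which
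proves their theorem in a few lines. The same formula leads to short proofs
of their interpretations of the array by trees and by signed Simsun
permutations.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Euler numbers}, which are the derivatives of $\tan x+\sec x$ at
$0$, can be computed by additions alone in Seidel's triangle. Arnold
\cite{Arnold} found a pair of triangles $(v_{n,k})$, $1\le |k|\le n$, that
does the same for the \emph{Springer numbers} of types $B_n$ and $D_n$.
Hoffman \cite{Hoffman} identified these Springer numbers as $Q_n(1)$ and
$P_n(1)-Q_n(1)$, where the \emph{derivative polynomials} $P_n$ and $Q_n$
are given by
\begin{equation}\label{eqn:PQ}
D^n\tan x=P_n(t)\quad\text{and}\quad D^n\sec x=Q_n(t)\sec x .
\end{equation}
Here and throughout, $D=d/dx$ and $t=\tan x$, with $0<x<\pi/2$. An identity
between Laurent polynomials in $t$ may be checked as an identity between
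functions of $x$.

Eu and Fu \cite{EF} brought the variable $t$ into Arnold's triangles. Their
\emph{Arnold--Hoffman polynomials} $V_{n,k}=V_{n,k}(t)$, $1\le|k|\le n$,
have the boundary values $V_{1,1}=t^2$, $V_{1,-1}=1$, $V_{n,-n}=0$
($n\ge2$), and satisfy
\begin{align}
V_{n,-k}&=V_{n,-k-1}+t^{-1}V_{n-1,k} &&(n>k\ge1),\label{eqn:rec-1}\\
V_{n,1}&=t^2\,V_{n,-1} &&(n\ge2),\label{eqn:rec-2}\\
V_{n,k}&=V_{n,k-1}+t\,V_{n-1,-k+1} &&(n\ge k>1).\label{eqn:rec-3}
\end{align}
These rules determine each row from the preceding one, in the order
$V_{n,-n},\dots,V_{n,-1}$, $V_{n,1},\dots,V_{n,n}$. At $t=1$ they produce
the numbers $v_{n,k}$. Our aim is a simple proof of the following theorem
\cite[Theorem 1.2]{EF}.

\begin{thm}[Eu--Fu]\label{thm:main}
For $n\ge1$, we have
\[
Q_n(t)=\frac1t\sum_{k=1}^n V_{n,k}
\quad\text{and}\quad
P_n(t)-tQ_n(t)=\sum_{k=1}^n V_{n,-k}.
\]
\end{thm}

The only earlier proof that we know is the one in \cite{EF}. It starts from
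Josuat-Verg\`es' tree model for $P_n$ and $Q_n$ \cite{JV}, refines the model
by a further statistic, and constructs a bijection for each of
\eqref{eqn:rec-1}--\eqref{eqn:rec-3}. Our proof, which is contained in
Section \ref{sec:product}, uses only \eqref{eqn:PQ} and the product rule.

The closest earlier idea is the method of Seidel matrices \cite{Dumont-81},
which encodes a difference table by a function of the form $e^yf(y+z)$.
It has been applied to Seidel's triangle and to Arnold's numerical
triangles; see Arnold \cite{Arnold}, Dumont \cite{Dumont-95}, Foata and Han
\cite{FH}, and especially Shapiro, Shapiro and Vainshtein
\cite[Section 2]{SSV}. Our two arrays are of this kind, being the partial
derivatives at $y=z=0$ of
\[
\frac{\cos(x+y)}{\cos(x+y+z)}\quad\text{and}\quad
\frac{\sin(x+y)}{\cos(x+y+z)}.
\]
Expansion about a variable point $x$ is how Hoffman obtained the generating
functions of $P_n$ and $Q_n$. Our contribution is the observation that it
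also produces exactly the array $(V_{n,k})$, after which no generating
function is needed.

Eu and Fu also realized $V_{n,k}$ by three families of objects, and one of
these results settled a conjecture of Shin and Zeng \cite{SZ}. We derive all
three from our formula. None of them is needed for Theorem \ref{thm:main}.

\section{Preliminaries and main results}

We state the formula first, and then the three realizations.

\subsection{A formula for the entries}
On polynomials in $t$, the operator $D$ acts as $(1+t^2)\,d/dt$.
Differentiating \eqref{eqn:PQ} gives $Q_{n+1}=DQ_n+tQ_n$, so that
\begin{equation}\label{eqn:Q}
Q_n=(D+t)^n1 .
\end{equation}

\begin{thm}\label{thm:formula}
For $1\le k\le n$, we have
\[
V_{n,k}=t\,D^{k-1}(tQ_{n-k})
\quad\text{and}\quad
V_{n,-k}=D^{k-1}Q_{n-k}.
\]
\end{thm}

\subsection{Increasing binary trees}
Following \cite{JV}, consider the plane rooted trees in which each node has
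zero or two children. Let $\T_n$ consist of such trees with $n$ nodes
labelled $1,\dots,n$, increasingly away from the root, and with all other
nodes being unlabelled leaves. These leaves are called \emph{empty}, and
$\emp(\tau)$ is their number in $\tau$.

Among the trees of $\T_n$ in which $k$ is the last label on the path from
the root to the rightmost leaf, let $\T^\circ_{n,k}$ contain those where
this leaf is empty, and $\T^\ast_{n,k}$ those where it is labelled. The next
result is \cite[Theorem 2.2]{EF}.

\begin{thm}[Eu--Fu]\label{thm:trees}
For $1\le k\le n$, we have
\[
V_{n,n-k+1}=\sum_{\tau\in\T^\circ_{n,k}}t^{\emp(\tau)}
\quad\text{and}\quad
V_{n,-(n-k+1)}=\sum_{\tau\in\T^\ast_{n,k}}t^{\emp(\tau)}.
\]
\end{thm}

\subsection{Signed Simsun permutations}
A \emph{signed permutation} of size $n$ is a word
$\sigma=(\sigma_1,\dots,\sigma_n)$ of integers whose absolute values form a
permutation of $1,\dots,n$. Write $\sigma_{[m]}$ for the subword of entries
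of absolute value at most $m$. A positive entry $m$ is \emph{augmenting} if
it ends $\sigma_{[m]}$, and $\gae(\sigma)$ is the greatest augmenting entry.

Two adjacent entries $(y,z)$ of a word form a \emph{descent of type I} if
$|y|>|z|$, and a \emph{descent of type II} if $y>z$. Fix one of the two
types. We say that $\sigma$ is \emph{Simsun} if no $\sigma_{[m]}$ has two
descents sharing an entry. A descent is \emph{negative} if its entry of
larger absolute value is negative. Let $\nde(\sigma)$ be the number of
negative descents of $\sigma$. In \cite{EF} this statistic is called
$\textsf{npk}$ in type I and $\textsf{nva}$ in type II.

\begin{defi}
A word is \emph{admissible} if all its right-to-left minima (in type I), or
all its left-to-right minima (in type II), are positive, where minima are
taken with respect to absolute value. Let $\RS^{(B)}_n$ be the set of
admissible Simsun signed permutations of size $n$, and let
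$\RS^{(B)}_{n,k}$ be its subset where $\gae(\sigma)=k$. In type I the last
condition amounts to $\sigma_n=k$.

Put $\RS^{(D)}_{1,-1}=\{(-1)\}$. For $n\ge2$, let $\RS^{(D)}_{n,-k}$ be the
set of Simsun signed permutations of size $n$ such that
\begin{itemize}
\item in type I, $\sigma_n=-k$, the word $(\sigma_1,\dots,\sigma_{n-1})$ is
admissible, and $\sigma_{n-1}<k$;
\item in type II, $\sigma_1=-k$, the word $(\sigma_2,\dots,\sigma_n)$ is
admissible, and $\gae(\sigma)<k$.
\end{itemize}
\end{defi}

The following statement combines \cite[Theorems 2.8 and 2.14]{EF}. Its first
identity, in type I and at $t=1$, is the conjecture of Shin and Zeng.

\begin{thm}[Eu--Fu]\label{thm:simsun}
In either type, for $1\le k\le n$, we have
\[
V_{n,n-k+1}=\sum_{\sigma\in\RS^{(B)}_{n,k}}t^{n+1-2\nde(\sigma)}
\quad\text{and}\quad
V_{n,-(n-k+1)}=\sum_{\sigma\in\RS^{(D)}_{n,-k}}t^{n-1-2\nde(\sigma)}.
\]
\end{thm}

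\section{Proof of Theorems \ref{thm:main}, \ref{thm:formula} and
\ref{thm:trees}}

\subsection{The recurrence as a product rule}\label{sec:product}
We obtain the formula and the row sums together.

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:formula}]
For $i,j\ge0$, put
\[
c_{i,j}=D^i(\cos x\cdot D^j\sec x)
\quad\text{and}\quad
s_{i,j}=D^i(\sin x\cdot D^j\sec x).
\]
By \eqref{eqn:PQ}, these equal $D^iQ_j$ and $D^i(tQ_j)$, respectively. The
product rule gives
\begin{equation}\label{eqn:product}
c_{i,j+1}=c_{i+1,j}+s_{i,j}
\quad\text{and}\quad
s_{i+1,j}=s_{i,j+1}+c_{i,j}.
\end{equation}
To see that
\[
V_{n,-k}=c_{k-1,n-k}\quad\text{and}\quad V_{n,k}=t\,s_{k-1,n-k},
\]
we check that the right-hand sides obey the rules defining the array.
Relation \eqref{eqn:rec-1} is the first identity of \eqref{eqn:product} at
$(i,j)=(k-1,n-k-1)$. Relation \eqref{eqn:rec-3} is $t$ times the second at
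$(i,j)=(k-2,n-k)$. Relation \eqref{eqn:rec-2} holds because
$\sin x=t\cos x$. The boundary values agree because $c_{i,0}=D^i1$ and
$s_{0,0}=t$. This proves Theorem \ref{thm:formula}.

By \eqref{eqn:product} again, both row sums telescope:
\begin{align*}
\frac1t\sum_{k=1}^nV_{n,k}
 &=\sum_{i+j=n-1}(c_{i,j+1}-c_{i+1,j})=c_{0,n}-c_{n,0}=Q_n,\\
\sum_{k=1}^nV_{n,-k}
 &=\sum_{i+j=n-1}(s_{i+1,j}-s_{i,j+1})=s_{n,0}-s_{0,n}=P_n-tQ_n.
\end{align*}
This proves Theorem \ref{thm:main}.
\end{proof}

\begin{exa}
From $Q_2=1+2t^2$ we get $V_{4,-2}=DQ_2=4t+4t^3$,
$V_{5,-3}=D^2Q_2=4+16t^2+12t^4$ and $V_{4,2}=tD(tQ_2)=t+7t^3+6t^5$, in
agreement with \cite[Table 3]{EF}.
\end{exa}

\subsection{Reading the formula on trees}
We grow the trees one label at a time, as in \cite[Section 4]{JV} and
\cite[Section 6]{EF}.

\begin{proof}[Proof of Theorem \ref{thm:trees}]
Each tree in $\T_n$ arises from a single empty leaf by a unique sequence of
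$n$ steps, where step $m$ labels an empty leaf with $m$ and gives it zero or
two empty children. Give a tree the weight $t^e$, where $e$ counts its empty
leaves \emph{other than the rightmost leaf}.

The steps at these $e$ leaves produce trees of total weight
$e(t^{e-1}+t^{e+1})=Dt^e$. A step at the rightmost leaf either adds two
children and multiplies the weight by $t$, or adds none and preserves the
weight. In the second case the rightmost leaf stays labelled from then on.
Hence the trees in $\T_{k-1}$ with empty rightmost leaf have total weight
$(D+t)^{k-1}1=Q_{k-1}$.

A tree lies in $\T^\circ_{n,k}$ (respectively, $\T^\ast_{n,k}$) exactly when
step $k$ is the last step made at the rightmost leaf and adds two children
(respectively, none). The two sets therefore have total weights
$D^{n-k}(tQ_{k-1})$ and $D^{n-k}Q_{k-1}$. We have $\emp=e+1$ on the first
set and $\emp=e$ on the second, so Theorem \ref{thm:formula} gives the
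result.
\end{proof}

\section{Signed Simsun permutations of types I and II}

We prove Theorem \ref{thm:simsun} for both types at once. The insertions
used below, and the reduction of $\RS^{(D)}$ to $\RS^{(B)}$, appear in
\cite[Sections 4 and 5]{EF}, where they are part of bijections with forests
and trees. We replace those bijections by a derivation, using the
grammatical method of Chen \cite{Chen}, Dumont \cite{Dumont-96}, and Chen
and Fu \cite{CF}.

\subsection{The sets $\RS^{(B)}_{n,k}$}
The descents of a Simsun word are disjoint, so the word splits into
\emph{blocks}: its descents, and singletons. Give a singleton the weight
$a$, a negative descent the weight $c$, and any other descent the weight
$b$. Let $w(\sigma)\in\mathbb Z[a,b,c]$ be the product of the weights of the
blocks of $\sigma$.

Each member of $\RS^{(B)}_m$ comes from a unique
$\sigma\in\RS^{(B)}_{m-1}$ by inserting $\pm m$, where $\RS^{(B)}_0$
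consists of the empty word. In type II, the entry $-m$ forms a descent with
its left neighbour, if any, and none with its right neighbour. In all other
cases the new entry forms a descent with its right neighbour, if any, and
none with its left neighbour. Admissibility forbids only the insertion of
$-m$ at the right end in type I, and at the left end in type II. As two
descents may not share an entry, the permitted insertions are exactly the
following.
\begin{enumerate}
\item[(i)] For each singleton and each sign, one insertion next to the
singleton turns it into a descent.
\item[(ii)] For each descent and each sign, the insertion between its two
entries turns it into a singleton and a descent.
\item[(iii)] The insertion of $+m$ at the right end adds a singleton.
\end{enumerate}
The other blocks are unchanged. In (i) and (ii), the new descent is negative
precisely when the new entry is $-m$. Hence these insertions have total
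weight $\delta w(\sigma)$, where $\delta$ is the derivation of
$\mathbb Z[a,b,c]$ with
\[
\delta a=b+c,\qquad \delta b=\delta c=a(b+c).
\]
Insertion (iii) has weight $a\,w(\sigma)$, and it is the only one that makes
$m$ augmenting. Therefore
\begin{equation}\label{eqn:grammar}
\sum_{\sigma\in\RS^{(B)}_{n,k}}w(\sigma)
=\delta^{n-k}\big(a\,(\delta+a)^{k-1}1\big).
\end{equation}

Now substitute $(a,b,c)=(t,t^2,1)$, which sends $w(\sigma)$ to
$t^{n-2\nde(\sigma)}$. With $u=b+c$ we have $\delta a=u$ and $\delta u=2au$,
matching $Dt=1+t^2$ and $D(1+t^2)=2t(1+t^2)$. So the subring
$\mathbb Z[a,u]$ is stable under $\delta$, and on this subring the
substitution turns $\delta$ into $D$. By \eqref{eqn:Q} and Theorem
\ref{thm:formula}, equation \eqref{eqn:grammar} becomes
\begin{equation}\label{eqn:B}
\sum_{\sigma\in\RS^{(B)}_{n,k}}t^{n-2\nde(\sigma)}
=D^{n-k}(tQ_{k-1})=t^{-1}V_{n,n-k+1}.
\end{equation}
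This is the first identity of Theorem \ref{thm:simsun}.

\begin{exa}
The set $\RS^{(B)}_{3,2}$ consists of $(3,1,2)$, $(1,3,2)$, $(1,-3,2)$ and
one more word, which is $(-3,1,2)$ in type I and $(1,2,-3)$ in type II. In
both types the total weight is $2ab+2ac=\delta(a^2)$, and it specializes to
$2t^3+2t=t^{-1}V_{3,2}$.
\end{exa}

\subsection{The sets $\RS^{(D)}_{n,-k}$}
The case $n=1$ is immediate, so let $n\ge2$. Let $\sigma$ satisfy the
conditions for $\RS^{(D)}_{n,-k}$, except possibly the Simsun condition.
Obtain $\sigma'$ by deleting $-k$ and lowering by one every absolute value
greater than $k$. This is a bijection onto the admissible signed
permutations $\sigma'$ of size $n-1$ with $\gae(\sigma')<k$.

In each $\sigma_{[m]}$ with $m\ge k$, the neighbour of $-k$ is positive by
admissibility, and in type I it is $\sigma_{n-1}<k$. Thus $-k$ never belongs
to a descent. It follows that $\sigma$ is Simsun if and only if $\sigma'$
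is, and that $\nde(\sigma)=\nde(\sigma')$. By \eqref{eqn:B},
\[
\sum_{\sigma\in\RS^{(D)}_{n,-k}}t^{n-1-2\nde(\sigma)}
=\sum_{j=1}^{k-1}t^{-1}V_{n-1,n-j}=V_{n,-(n-k+1)},
\]
where the last step iterates \eqref{eqn:rec-1}, starting from $V_{n,-n}=0$.
This completes the proof of Theorem \ref{thm:simsun}. \qed

\section{Conclusion}

The formula of Theorem \ref{thm:formula} has two readings. In the variable
$x$, it makes the recurrence an instance of the product rule, and Theorem
\ref{thm:main} follows by telescoping. In the variable $t$, the expression
$D^{n-k}\big(t(D+t)^{k-1}1\big)$ counts objects grown in $n$ steps, of which
step $k$ is the last to use a distinguished move. This accounts for the
trees and for both types of signed Simsun permutations. We have not treated
the further results of \cite{EF} on the derivatives of $\sec^2x$, on Andr\'e
permutations and on $q$-analogues. It would be interesting to know whether
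\eqref{eqn:product} has a counterpart for the $q$-derivative polynomials of
\cite{EF,JV}.

\begin{thebibliography}{99}

\bibitem{Arnold} V.~I.~Arnold, The calculus of snakes and the combinatorics
of Bernoulli, Euler and Springer numbers of Coxeter groups, \emph{Russian
Math. Surveys} 47 (1992), no.~1.

\bibitem{Chen} W.~Y.~C.~Chen, Context-free grammars, differential operators
and formal power series, \emph{Theoret. Comput. Sci.} 117 (1993), 113--129.

\bibitem{CF} W.~Y.~C.~Chen and A.~M.~Fu, Context-free grammars for
permutations and increasing trees, \emph{Adv. in Appl. Math.} 82 (2017);
arXiv:1408.1859.

\bibitem{Dumont-81} D.~Dumont, Matrices d'Euler--Seidel, \emph{S\'em.
Lothar. Combin.} 5 (1981), B05c.

\bibitem{Dumont-95} D.~Dumont, Further triangles of Seidel--Arnold type and
continued fractions related to Euler and Springer numbers, \emph{Adv. in
Appl. Math.} 16 (1995), 275--296.

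\bibitem{Dumont-96} D.~Dumont, Grammaires de William Chen et d\'erivations
dans les arbres et arborescences, \emph{S\'em. Lothar. Combin.} 37 (1996),
B37a.

\bibitem{EF} S.-P.~Eu and T.-S.~Fu, Springer numbers and Arnold families
revisited, \emph{Arnold Math. J.} 10 (2024); arXiv:2111.00888. Statement
numbers refer to the arXiv version.

\bibitem{FH} D.~Foata and G.-N.~Han, Seidel triangle sequences and
bi-Entringer numbers, \emph{European J. Combin.} 42 (2014), 243--260.

\bibitem{Hoffman} M.~E.~Hoffman, Derivative polynomials, Euler polynomials,
and associated integer sequences, \emph{Electron. J. Combin.} 6 (1999), R21.

\bibitem{JV} M.~Josuat-Verg\`es, Enumeration of snakes and cycle-alternating
permutations, \emph{Australas. J. Combin.} 60 (2014); arXiv:1011.0929.

\bibitem{SSV} B.~Shapiro, M.~Shapiro and A.~Vainshtein, Periodic de Bruijn
triangles: exact and asymptotic results, \emph{Discrete Math.} 298 (2005);
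arXiv:math/0302202.

\bibitem{SZ} H.~Shin and J.~Zeng, More bijections for Entringer and Arnold
families, \emph{Electron. Res. Arch.} 29 (2021); arXiv:2006.00507.

\end{thebibliography}

\end{document}
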